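\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\setdefaultenum{\normalfont (a)}{i.}{A.}{1.}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\title{Necessary and sufficient conditions for the exponential law for $C^{r,s}$-mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the exponential law $C^{r,s}(U\times V,F)\cong C^r(U,C^s(V,F))$ under hypotheses which allow both factors to fail the $k_\R$-property, and obtain converse statements if one factor is metrizable. For a class of locally convex spaces containing all products of (LF)-spaces and spaces of distributions, we determine exactly when the law holds. Assuming the Continuum Hypothesis, we show that in general the answer depends on the order of differentiability.
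\end{abstract}

\section{Introduction and statement of results}

This article investigates the range of validity of the exponential law for $C^{r,s}$-mappings in Keller's $C^r_c$-theory (see \cite{GN} for the calculus, and Section~2 for the facts we need). By a \emph{domain} in a locally convex space we mean a non-empty subset with dense interior in which every point has a convex relative neighbourhood. Throughout, $E_1$, $E_2$ and $F$ are real Hausdorff locally convex spaces, $U\subseteq E_1$ and $V\subseteq E_2$ are domains, and $r,s\in\N_0\cup\{\infty\}$. Alzaareer and Schmeding \cite[Theorem A]{AS} showed that
\begin{equation}\label{eq:Phi}
\Phi\colon C^{r,s}(U\times V,F)\to C^r(U,C^s(V,F)),\qquad \Phi(f)(x):=f(x,\bullet)
\end{equation}
is a linear topological embedding, and that it is onto if $V$ is locally compact or $U\times V\times E_1\times E_2$ is a $k$-space. It is well known that a $k_\R$-space suffices here, i.e., a space on which a real function is continuous once it is continuous on all compact sets (cf.\ \cite[Section 1.7]{GN} and \cite{Gl}). Versions for several factors and for manifold-valued maps can be found in \cite{Al} and \cite{GS}; for continuous maps, cf.\ \cite{No}.

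Our first aim is to dispense with the $k_\R$-property. We use three properties of a locally convex space $E$, each of which implies the next.
\begin{compactitem}
\item $E$ is \emph{of product type} if it is isomorphic to a vector subspace of a product of metrizable locally convex spaces which contains all finitely supported families.
\item $E$ is \emph{$\kappa$-Fr\'echet--Urysohn} if each point in the closure of an open set is the limit of a sequence in that set. This notion is due to Arhangel'skii (see \cite{GOR}).
\item $E$ is \emph{selectively o-tight} if, given families $\cO_1,\cO_2,\ldots$ of open sets with $0\in\overline{\bigcup\cO_n}$ for each $n$, one can select finitely many sets from each $\cO_n$ so that $0$ lies in the closure of the union of all selected sets.
\end{compactitem}
The last property is modelled on Tkachenko's o-tightness \cite{Tk} and Arhangel'skii's countable fan-tightness (see \cite{AB}). In Section~3 we prove:

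\paragraph{Theorem A.} \emph{Let $G:=E_1$ if $r=0$ and $G:=E_1\times E_1$ otherwise. Let $H:=E_2$ if $s=0$ and $H:=E_2\times E_2$ otherwise. Then $\Phi$ is an isomorphism of topological vector spaces in each of the following cases:}
\begin{compactenum}
\item \emph{$E_2$ is of product type and $G$ is selectively o-tight;}
\item \emph{$E_1$ is of product type and $H$ is $\kappa$-Fr\'echet--Urysohn.}
\end{compactenum}
\emph{The condition on $G$ in {\rm(a)} holds whenever $E_1$ is a dense vector subspace of a product of metrizable locally convex spaces.}

\medskip\noindent
For instance, if $E_2$ is metrizable, then $E_1$ may be \emph{any} locally convex space carrying a weak or weak$^*$ topology, or the space of bounded operators between two Banach spaces with the strong operator topology. In Example~\ref{ex:notkR}, Theorem~A applies although neither $E_1$ nor $E_2$ is a $k_\R$-space. Since nothing is required of the domains, the theorem carries over to manifolds with rough boundary (Corollary~\ref{cor:mfd}).

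In Section~4 we show that the exponential law in turn forces the two properties. Recall that $E$ is \emph{$C^k$-regular} if, for each open set $O\subseteq E$ and $x\in O$, there is a $C^k$-function $c\colon E\to[0,\infty[$ with $c(x)>0$ and $\supp c\subseteq O$. Every $E$ is $C^0$-regular. If the topology of $E$ is defined by Hilbert seminorms, as for nuclear spaces and weak topologies, then $E$ is $C^\infty$-regular. The space $E$ has \emph{countable o-tightness} if every family $\cO$ of open sets with $0\in\overline{\bigcup\cO}$ has a countable subfamily with the same property. This is true of all separable spaces.

\paragraph{Theorem B.} \emph{Assume that $F\neq\{0\}$ and that $\Phi$ is surjective.}
\begin{compactenum}
\item \emph{Let $E_1$ be $C^r$-regular, $E_2$ metrizable and $V$ not locally compact. If $E_1$ has countable o-tightness, or if $E_2=\ell^2(\Lambda)$ with $|\Lambda|\geq|E_1|$, then $E_1$ is selectively o-tight.}
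\item \emph{Let $E_2$ be $C^s$-regular, $E_1$ metrizable and $U$ not locally compact. If $E_2$ has countable o-tightness, or if $E_1=\ell^2(\Lambda)$ with $|\Lambda|\geq|E_2|$, then $E_2$ is $\kappa$-Fr\'echet--Urysohn.}
\end{compactenum}

\medskip\noindent
Suppose that $r=0$, or that $E_1$ is $C^r$-regular and isomorphic to its square. By Theorems A and B, the exponential law then holds for all domains $V$ in metrizable spaces \emph{if and only if} $E_1$ is selectively o-tight. Under the corresponding assumption on $s$ and $E_2$, it holds for all domains $U$ in metrizable spaces if and only if $E_2$ is $\kappa$-Fr\'echet--Urysohn.

For the usual modelling spaces of infinite-dimensional Lie groups, a complete answer can be given. A \emph{$\mathfrak G$-base} of $E$ is a base $(N_\alpha)_{\alpha\in\N^\N}$ of $0$-neighbourhoods with $N_\beta\subseteq N_\alpha$ whenever $\alpha\leq\beta$ pointwise. Let $\cQ$ be the class of quasibarrelled spaces with a $\mathfrak G$-base. It is closed under finite products. It contains all (LM)-spaces (Hausdorff inductive limits of sequences of metrizable locally convex spaces), all quasibarrelled (DF)-spaces and the spaces $\mathcal D'(\Omega)$ of distributions; see \cite{KKL}. The main result of Section~5 is:

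\paragraph{Theorem C.} \emph{Let each of $E_1$ and $E_2$ be a product of arbitrarily many spaces in $\cQ$, and let $E_1\neq\{0\}$ and $F\neq\{0\}$. Then $\Phi$ is an isomorphism of topological vector spaces if and only if at least one of the following holds:}
\begin{compactenum}
\item \emph{$V$ is locally compact;}
\item \emph{all factors of $E_1$ and of $E_2$ are metrizable;}
\item \emph{$E_1$ and $E_2$ are Montel (DF)-spaces, and $U$ and $V$ are locally closed.}
\end{compactenum}

\medskip\noindent
Thus the answer does not depend on $r$, $s$ or $F$. For example, the law fails already for $U=\R$ and $r=s=\infty$ if $V$ is a domain in $\mathcal D(\Omega)$ or $\mathcal D'(\Omega)$.

The closest earlier results concern the topology of a single space. An (LM)-space is a $k$-space exactly if it is metrizable or a Montel (DF)-space \cite{KS}; see \cite{GKL} for groups with a $\mathfrak G$-base. Gabriyelyan \cite{Ga} asked which (LM)-spaces have the weaker Ascoli property, and settled the case of strict (LF)-spaces. Our proof answers this question for all spaces in $\cQ$ (Corollary~\ref{cor:ascoli}). The idea of playing a metric fan against a sequential fan is classical (cf.\ \cite{Ba}, \cite{Ga}). Here the fans have to be built from smooth functions, on spaces which need not admit smooth bump functions.

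In Section~6 we show that the square in Theorem~A\,(b) cannot simply be omitted. The same example shows this for the factor $E_2$ in the $k$-space hypothesis of \cite{AS}.

\paragraph{Theorem D.} \emph{Assume the Continuum Hypothesis. There is a Fr\'echet--Urysohn locally convex space $E$ such that, for $U=\R$, $V=E$, any $F\neq\{0\}$ and any $r$, the map $\Phi$ is surjective if and only if $s=0$.}

\medskip\noindent
The Continuum Hypothesis is used nowhere else. We do not obtain a criterion for completely arbitrary pairs $(E_1,E_2)$. By Theorem~D, such a criterion would have to take the orders of differentiability into account.

\section{Preliminaries}

\textbf{Basic notation}: Let $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The interior of $W\subseteq E$ is denoted by $W^\circ$ and the dual of $E$ by $E'$. A family of functions is called \emph{locally finite} or \emph{point-finite} if the family of their supports is so. We fix smooth functions $\phi,\psi\colon\R\to[0,1]$ with
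\[
\phi(t)=0\ \text{ if }|t|\leq1,\qquad \phi(t)=1\ \text{ if }|t|\geq2,\qquad \psi(1)=1,\qquad \supp\psi\subseteq\,]\tfrac34,\tfrac32[.
\]
The functions $t\mapsto\psi(2^nt)$ then have pairwise disjoint supports.

\begin{defn}[see \cite{AS}]
A continuous map $f\colon U\times V\to F$ is $C^{r,s}$ if, for all $i,j\in\N_0$ with $i\leq r$ and $j\leq s$, the derivatives
\[
d^{(i,j)}f(x,y,w,v):=(D_{(w_i,0)}\cdots D_{(w_1,0)}D_{(0,v_j)}\cdots D_{(0,v_1)}f)(x,y)
\]
exist for $(x,y)\in U^\circ\times V^\circ$ and extend continuously to $U\times V\times E_1^i\times E_2^j$. The $C^s$-maps $\gamma\colon V\to F$ and their derivatives $d^{(j)}\gamma$ are defined in the same way. The spaces $C^s(V,F)$ and $C^{r,s}(U\times V,F)$ carry the topology of uniform convergence of each derivative on compact sets. For a map $g$ with values in a function space, we put $g^\wedge(x,y):=g(x)(y)$.
\end{defn}

The following reduction is contained in the proof of \cite[Theorem 3.28]{AS}.

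\begin{lem}\label{lem:reduce}
Let $X:=U$ if $r=0$ and $X:=U\times E_1$ otherwise. Let $Y:=V$ if $s=0$ and $Y:=V\times E_2$ otherwise. If $\theta^\wedge$ is continuous for every continuous map $\theta\colon X\to C(Y,F)$, then $\Phi$ is an isomorphism of topological vector spaces.
\end{lem}

\begin{proof}
As $\Phi$ is an embedding, we have to show that $g^\wedge$ is $C^{r,s}$ for $g\in C^r(U,C^s(V,F))$. The maps $\gamma\mapsto d^{(j)}\gamma(y,v)$ are continuous linear. Hence the required derivatives of $g^\wedge$ exist on $U^\circ\times V^\circ$ and equal $d^{(j)}(d^{(i)}g(x,w))(y,v)$. This expression is defined for all $(x,y)\in U\times V$ and is symmetric multilinear in $w$ and in $v$. By polarization, it is continuous if its restriction to $w_1=\cdots=w_i$, $v_1=\cdots=v_j$ is. That restriction is $\theta^\wedge$ for a continuous map $\theta\colon X\to C(Y,F)$, after adding a dummy direction variable if necessary.
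\end{proof}

We also quote a special case of \cite[Theorem 2.1]{GOR}.

\begin{lem}\label{lem:GOR}
Let $E$ be a $\kappa$-Fr\'echet--Urysohn locally convex space and $B_n\subseteq E$ be open with $0\in\overline{B_n}$, for $n\in\N$. Then there are $n_1<n_2<\cdots$ and $y_k\in B_{n_k}$ with $y_k\to0$.
\end{lem}

\section{The Exponential Law beyond $k_\R$-spaces}

\begin{defn}
Let $G$ and $H$ be locally convex spaces. A set $A\subseteq G\times H$ is \emph{separately open} if all sections $A_x:=\{y\colon(x,y)\in A\}$ and $A^y:=\{x\colon(x,y)\in A\}$ are open. The pair $(G,H)$ is \emph{admissible} if, for each separately open set $A$ with $(0,0)\in\overline A$, there is a null sequence $(y_k)$ in $H$ with $0\in\overline{\bigcup_kA^{y_k}}$.
\end{defn}

\begin{lem}\label{lem:admissible}
Let $(G,H)$ be admissible and $X\subseteq G$, $Y\subseteq H$ be domains. If $\theta\colon X\to C(Y,F)$ is continuous, then so is $\theta^\wedge$.
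\end{lem}

\begin{proof}
After a translation, the point at which continuity is to be checked is $(0,0)\in X\times Y$. Let $p$ be a continuous seminorm on $F$ and
\[
u(x,y):=p(\theta(x)(y)-\theta(0)(y)).
\]
Since $\theta(0)$ is continuous and $p$ is arbitrary, it suffices to show that $u\leq1$ near $(0,0)$. The function $u$ is separately continuous. Therefore
\[
A:=\{(x,y)\in X^\circ\times Y^\circ\colon u(x,y)>1\}
\]
is separately open. Moving first $x$ and then $y$ into the interior, we see that $A$ is dense in $\{u>1\}$.

Suppose that $(0,0)\in\overline A$, and take $(y_k)$ as in the definition. The set $K:=\{0\}\cup(Y\cap\{y_k\colon k\in\N\})$ is a compact subset of $Y$. By continuity of $\theta$, there is a $0$-neighbourhood $N\subseteq G$ with $u\leq1$ on $(N\cap X)\times K$. Then $N$ meets no $A^{y_k}$, a contradiction.
\end{proof}

A closing-off argument reduces spaces of product type to metrizable ones.

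\begin{lem}\label{lem:reflect}
Let $T$ be a locally convex space of countable o-tightness and $P$ be of product type. If $A\subseteq T\times P$ is separately open and $(0,0)\in\overline A$, then $(0,0)\in\overline{A\cap(T\times P_0)}$ for some metrizable vector subspace $P_0\subseteq P$.
\end{lem}

\begin{proof}
Realize $P$ in $\prod_{i\in I}Z_i$ as in the definition, and fix a countable base of open $0$-neighbourhoods in each $Z_i$. For $J\subseteq I$, let $P_J\subseteq P$ consist of the families with finite support contained in $J$. Let $\cN_J$ be the set of finite intersections of sets $P\cap\pr_i^{-1}(O)$, with $i\in J$ and $O$ in the base of $Z_i$.

Let $N\in\cN_I$. As $P_I$ is dense in $P$ and the sections $A_t$ are open, the union of the open sets $A^z$ with $z\in N\cap P_I$ has $0$ in its closure. Hence there is a countable set $C_N\subseteq N\cap P_I$ with $0\in\overline{\bigcup_{z\in C_N}A^z}$. Start with a countable set $J_1\subseteq I$, and obtain $J_{k+1}$ by adding to $J_k$ the supports of all elements of the sets $C_N$ with $N\in\cN_{J_k}$. Then $J:=\bigcup_kJ_k$ is countable and $C_N\subseteq P_J$ for all $N\in\cN_J$. The traces of the sets $N\in\cN_J$ form a countable base of $0$-neighbourhoods in $P_J$. Thus $P_0:=P_J$ is as required.
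\end{proof}

The first implication in the next lemma goes back, for full products, to Mr\'owka (see \cite{GOR}).

\begin{lem}\label{lem:classes}
Every space of product type is $\kappa$-Fr\'echet--Urysohn. Every $\kappa$-Fr\'echet--Urysohn locally convex space is selectively o-tight. A selectively o-tight space has countable o-tightness, and its dense vector subspaces are selectively o-tight.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:reflect} with $T=\{0\}$. For the second, apply Lemma~\ref{lem:GOR} to $B_n:=\bigcup\cO_n$ and select a member of $\cO_{n_k}$ containing $y_k$. Countable o-tightness is obtained by taking all $\cO_n$ equal. Finally, an open subset of a dense subspace is the trace of an open subset of the whole space, and the two sets have the same closure. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{lem:reduce} and \ref{lem:admissible}, it suffices to show that $(G,H)$ is admissible. Let $A\subseteq G\times H$ be separately open with $(0,0)\in\overline A$. Note that the square of a space of product type is of product type.

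(a) By Lemmas \ref{lem:reflect} and \ref{lem:classes}, we may assume that $H$ is metrizable, with a decreasing base $(N_n)$ of $0$-neighbourhoods. Apply selective o-tightness to the families $\cO_n:=\{A^y\colon y\in N_n\}$. We obtain finite sets $S_n\subseteq N_n$, which we may take non-empty, such that $0$ is in the closure of $\bigcup_n\bigcup_{y\in S_n}A^y$. Listing $S_1,S_2,\ldots$ consecutively gives the desired null sequence.

(b) By the same lemmas, with the factors interchanged, we may assume that $G$ is metrizable, with a decreasing base $(N_n)$ of $0$-neighbourhoods. The sets $B_n:=\bigcup_{x\in N_n}A_x$ are open and $0\in\overline{B_n}$. Lemma~\ref{lem:GOR} gives a null sequence of points $y_k\in B_{n_k}$. Since $A^{y_k}$ meets $N_{n_k}$, we have $0\in\overline{\bigcup_kA^{y_k}}$.

If $E_1$ is dense in a product of metrizable spaces, then so is $G$. Hence the final assertion follows from Lemma~\ref{lem:classes}.
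\end{proof}

\begin{cor}\label{cor:mfd}
Let $M_1$ and $M_2$ be smooth manifolds with rough boundary in the sense of \cite[Definition 4.1]{AS}, whose modelling spaces $E_1$ and $E_2$ satisfy {\rm(a)} or {\rm(b)} of Theorem~A. Then $\Phi\colon C^{r,s}(M_1\times M_2,F)\to C^r(M_1,C^s(M_2,F))$ is an isomorphism of topological vector spaces.
\end{cor}

\begin{proof}
By \cite[Proposition 4.5]{AS}, $\Phi$ is a linear topological embedding. Let $g\colon M_1\to C^s(M_2,F)$ be $C^r$ and $\varphi_1,\varphi_2$ be charts. Pullback along $\varphi_2^{-1}$ is continuous linear, so $x\mapsto g(\varphi_1^{-1}(x))\circ\varphi_2^{-1}$ is $C^r$. By Theorem~A, $g^\wedge\circ(\varphi_1^{-1}\times\varphi_2^{-1})$ is $C^{r,s}$.
\end{proof}

\begin{ex}\label{ex:notkR}
A space $E$ with its weak topology is dense in $\R^B$, where $B$ is a Hamel basis of $E'$. For Banach spaces $Z_1$ and $Z_2$, the space $\mathcal L(Z_1,Z_2)$ with the strong operator topology is dense in $Z_2^B$, where $B$ is a Hamel basis of $Z_1$. This justifies the examples in the introduction.

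In particular, Theorem~A applies if $E_1$ is $\ell^2$ with the weak topology and $E_2\subseteq\R^I$, with $I$ uncountable, consists of the families $y$ which take a constant value $c(y)$ outside a finite set. We show that neither space is a $k_\R$-space. It follows that no product of one of them with a non-empty space is a $k_\R$-space either.

On $E_1$, consider $x\mapsto\sum_n\phi(2x_n/\sqrt n)$. On each bounded set, this is a finite sum of continuous functions. It vanishes at $0$ and equals $1$ at the points $\sqrt n\,e_n$. These points have $0$ in their weak closure, because $\liminf_n n\,t_n=0$ for every summable sequence $t_n\geq0$.

On $E_2$, the functional $c$ is non-zero with dense kernel, hence discontinuous. Suppose that it is discontinuous on a compact set $K$. After a translation, $0$ lies in the closure of $S:=\{y\in K\colon|c(y)|\geq\ve\}$ for some $\ve>0$. Choose recursively finite sets $J_1\subsetneq J_2\subsetneq\cdots$ in $I$ and $y_k\in S$ with $|y_k|<1/k$ on $J_k$ and $y_k=c(y_k)$ outside $J_{k+1}$. A cluster point of $(y_k)$ in $K$ vanishes on the infinite set $\bigcup_kJ_k$ and has modulus at least $\ve$ on its infinite complement. This is impossible in $E_2$.
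\end{ex}

\section{Necessary conditions}

We construct $C^r$-maps $g\colon U\to C^s(V,\R)$ for which $g^\wedge$ is discontinuous. Multiplying such a map by a non-zero vector shows that $\Phi$ is not surjective for any $F\neq\{0\}$.

\begin{lem}\label{lem:sum}
Let $(a_\iota)$ and $(b_\iota)$ be families in $C^r(U,\R)$ and $C^s(V,\R)$ with the same index set. Assume that
\begin{compactenum}
\item for each $x\in U$, the $b_\iota$ with $x\in\supp a_\iota$ form a locally finite family;
\item for each compact $K\subseteq V$, the $a_\iota$ with $K\cap\supp b_\iota\neq\emptyset$ form a locally finite family.
\end{compactenum}
Then $g(x):=\sum_\iota a_\iota(x)b_\iota$ defines a $C^r$-map $g\colon U\to C^s(V,\R)$.
\end{lem}

\begin{proof}
Since domains have dense interior, the derivatives of a function vanish at all points outside its support. By (a), the sum
\[
g_i(x,w):=\sum_\iota d^{(i)}a_\iota(x,w)\,b_\iota\qquad(i\in\N_0,\ i\leq r,\ x\in U,\ w\in E_1^i)
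\]
is locally finite on $V$. So it lies in $C^s(V,\R)$ and can be differentiated termwise.

Consider a defining seminorm $q(\gamma)=\sup_L|d^{(j)}\gamma|$, where $L\subseteq V\times E_2^j$ is compact. Apply (b) to the projection of $L$ to $V$. For each point of $U$ we obtain a neighbourhood $N$ and a finite set $S$ of indices such that
\[
q\Big(g_i(x,w)-\sum_{\iota\in S}d^{(i)}a_\iota(x,w)\,b_\iota\Big)=0\qquad\text{for all }x\in N\text{ and all }i,w.
\]
Hence $g_i$ is continuous with respect to $q$. Moreover, for $i<r$ and $x\in U^\circ$, the difference quotients of $g_i(\bullet,w)$ at $x$ in a direction $w'$ converge to $g_{i+1}(x,w,w')$ with respect to $q$. As $q$ was arbitrary, $g$ is $C^r$ with $d^{(i)}g=g_i$.
\end{proof}

The following systems of functions replace the metric fan and the sequential fan.

\begin{defn}
Consider families of non-negative functions indexed by $(n,\iota)\in\N\times\Lambda$, where $\Lambda$ is an infinite set. The functions with a fixed $n$ form the $n$th \emph{row}. A \emph{selection} is a subfamily with finitely many members from each row.
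\begin{compactenum}
\item An \emph{M-system} on a domain $W$ at $w_0\in W$ is such a family of smooth functions on $W$ with two properties. Each row is locally finite. For each neighbourhood $N$ of $w_0$ in $W$, there is a row all of whose members attain a value $\geq1$ on $N$.
\item An \emph{S-system} of class $C^k$ on a locally convex space $E$ is such a family of $C^k$-functions on $E$, vanishing at $0$, with two properties. Each compact set meets supports from only finitely many rows. For each $0$-neighbourhood $N$, every row has a member which attains a value $\geq1$ on $N$.
\end{compactenum}
An S-system is \emph{strong} if every selection is locally finite. This condition implies the one on compact sets, since a compact set meets only finitely many supports of a locally finite family.
\end{defn}

\begin{prop}\label{prop:fail}
Let $F\neq\{0\}$. Then $\Phi$ is not surjective in either of the following cases, where both systems have the same index set $\N\times\Lambda$:
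\begin{compactenum}
\item $E_1$ carries a strong S-system of class $C^r$, and $V$ carries an M-system;
\item $U$ carries an M-system, $E_2$ carries an S-system of class $C^s$, and the former is point-finite or the latter is strong.
\end{compactenum}
\end{prop}

\begin{proof}
Let $(a_{n,\iota})$ be the M-system, at $w_0$, and $(c_{n,\iota})$ the S-system.

(a) We may assume that $0\in U^\circ$. Put $g(x):=\sum c_{n,\iota}(x)a_{n,\iota}$. A point of $U$ lies in supports from only finitely many rows of the S-system, and finitely many rows of the M-system form a locally finite family. The indices for which $\supp a_{n,\iota}$ meets a given compact set form a selection. So Lemma~\ref{lem:sum} applies and $g$ is $C^r$.

Let $N_1\subseteq U$ and $N_2\subseteq V$ be neighbourhoods of $0$ and $w_0$. Choose $n$ such that all $a_{n,\iota}$ attain a value $\geq1$ on $N_2$, and then $\iota$ such that $c_{n,\iota}$ does so on $N_1$. Then $g^\wedge$ attains a value $\geq1$ on $N_1\times N_2$. As $g^\wedge(0,w_0)=0$, the map $g^\wedge$ is discontinuous.

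(b) We may assume that $0\in V^\circ$. Put $g(x):=\sum a_{n,\iota}(x)c_{n,\iota}|_V$. For $x\in U$, the indices with $x\in\supp a_{n,\iota}$ form a selection, which is finite in the point-finite case. This gives condition (a) of Lemma~\ref{lem:sum}. Condition (b) holds because a compact subset of $V$ meets supports from only finitely many rows of the S-system. As before, $g^\wedge$ is discontinuous at $(w_0,0)$.
\end{proof}

The next fact is familiar from the theory of bounding sets (cf.\ \cite[Section 20]{KM}). We include a proof, which needs no bump functions on $E$.

\begin{lem}\label{lem:bounding}
If a subset $D$ of a locally convex space $E$ is not precompact, then some smooth function $h\colon E\to\R$ is unbounded on $D$.
\end{lem}

\begin{proof}
There are a continuous seminorm $p$ and an infinite set $S_1\subseteq D$ with $p(x-x')\geq4$ for distinct $x,x'\in S_1$. Given an infinite set $S_k\subseteq S_1$, pick distinct $x,x'\in S_k$ and $\mu_k\in E'$ with $|\mu_k|\leq p$ and $\mu_k(x-x')\geq4$. For a suitable $x_k\in\{x,x'\}$, the set $S_{k+1}:=\{z\in S_k\colon|\mu_k(z-x_k)|\geq2\}$ is infinite. Put $t_k(z):=\mu_k(z-x_k)$ and
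\[
h(z):=\sum_{m\in\N}m\,\big(1-\phi(4t_m(z))\big)\prod_{k<m}\phi(t_k(z)).
\]
Let $k<m$. If the $k$th summand is non-zero at $z$ and the $m$th at $z'$, then $|t_k(z)|<\frac12$ and $|t_k(z')|>1$, whence $p(z-z')>\frac12$. So the sum is locally finite, $h$ is smooth, and $h(x_m)=m$.
\end{proof}

\begin{lem}\label{lem:Mmetr}
A domain $W$ in a metrizable locally convex space $E$ which is not locally compact carries a point-finite M-system indexed by $\N\times\N$. If $E=\ell^2(\Lambda)$ with $\Lambda$ infinite, then $W$ also carries one indexed by $\N\times\Lambda$.
\end{lem}

\begin{proof}
In each of the following constructions, supports from different rows are disjoint. Point-finiteness therefore follows from local finiteness of the rows.

If $\dim E=\infty$, we may assume that $w_0:=0\in W^\circ$. Choose $e\in E$ and $\ell\in E'$ with $\ell(e)=1$, and a decreasing base $(N_n)$ of $0$-neighbourhoods. The set $R_n:=2^{-n}e+(N_n\cap\ker\ell)$ is not precompact, so some smooth $h_n\colon E\to\R$ is unbounded on it. Every $0$-neighbourhood contains almost all $R_n$. Thus we can take
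\[
a_{n,m}(x):=\psi(2^n\ell(x))\,\phi(h_n(x)/m).
\]
The rows are locally finite because $h_n$ is locally bounded.

If $\dim E<\infty$, then $W$ is not open in $\overline W$. So there are distinct points $z_n\in\overline W\setminus W$ converging to some $w_0\in W$. Choose smooth functions $\chi_n\geq0$ on $E$ with disjoint supports and $\chi_n=1$ near $z_n$. Using a Euclidean norm, take $a_{n,m}(x):=\chi_n(x)\,\phi\big(1/(m\norm{x-z_n})\big)$.

If $E=\ell^2(\Lambda)$ and $w_0:=0\in W^\circ$, take $a_{n,\iota}(x):=1-\phi(32\norm{2^nx-e_\iota}^2)$. This function is $1$ at $2^{-n}e_\iota$ and is supported in the closed ball of radius $2^{-n}/4$ around that point.
\end{proof}

\begin{lem}\label{lem:Sgeneral}
Let $E$ be $C^k$-regular. Let $\Lambda$ be an infinite set, and assume that $|\Lambda|\geq|E|$ or that $E$ has countable o-tightness.
\begin{compactenum}
\item If $E$ is not selectively o-tight, it carries a strong S-system of class $C^k$ indexed by $\N\times\Lambda$.
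\item If $E$ is not $\kappa$-Fr\'echet--Urysohn, it carries an S-system of class $C^k$ indexed by $\N\times\Lambda$.
\end{compactenum}
\end{lem}

\begin{proof}
In case (a), let $(\cO_n)$ witness the failure of selective o-tightness. In case (b), let $\cO_n:=\{B\}$, where $B$ is an open set with $0\in\overline B$ which contains no null sequence. In both cases, no member of $\cO_n$ contains $0$.

For each $x$ in the dilated set $n\bigcup\cO_n$, choose $O_{n,x}\in\cO_n$ and a $C^k$-function $c_{n,x}\geq0$ with $c_{n,x}(x)=2$ and $\supp c_{n,x}\subseteq nO_{n,x}$. For fixed $n$, the union of the open sets $\{c_{n,x}>1\}$ has $0$ in its closure. If $E$ has countable o-tightness, we keep only countably many of these functions, retaining this property. After adding zero functions, each row can be indexed by $\Lambda$.

(a) For any selection, there is an open convex $0$-neighbourhood $N$ disjoint from the corresponding sets $O_{n,x}$. The sets $mN$ with $m\in\N$ form an increasing open cover of $E$, and $mN$ misses the selected supports in all rows $n\geq m$. So the selection is locally finite.

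(b) If a compact set contained points $x_n\in nB$ for infinitely many $n$, then the points $x_n/n$ would form a null sequence in $B$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If the conclusion of (a) or (b) fails, then Lemmas \ref{lem:Mmetr} and \ref{lem:Sgeneral} provide the systems required in the corresponding part of Proposition~\ref{prop:fail}. So $\Phi$ is not surjective.
\end{proof}

\begin{ex}
Let $\ell^2_w$ denote $\ell^2$ with the weak topology. It is separable and $C^\infty$-regular. It is not $\kappa$-Fr\'echet--Urysohn, as Lemma~\ref{lem:GOR} fails for $B_n=\{y\colon\norm y>n\}$. Hence, for all $r,s$ and $F\neq\{0\}$, the exponential law holds for $(U,V)=(\ell^2_w,\ell^2)$ and fails for $(U,V)=(\ell^2,\ell^2_w)$. Thus no topological property of $U\times V\times E_1\times E_2$ can characterize it, even if both factors have infinite dimension.
\end{ex}

\section{The Exponential Law for quasibarrelled spaces with a $\mathfrak G$-base}

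Let $E\in\cQ$. We may take the members $N_\alpha$ of its $\mathfrak G$-base closed and absolutely convex. Write $\alpha|k:=(\alpha_1,\ldots,\alpha_k)$. For a finite sequence $t$ in $\N$, let $\Gamma_t$ be the set of all $\lambda\in E'$ such that $|\lambda|\leq1$ on $N_\beta$ for some $\beta$ extending $t$. By the Bipolar Theorem,
\[
D_t:=\bigcap_{\beta\text{ extends }t}N_\beta=\{x\in E\colon|\lambda(x)|\leq1\text{ for all }\lambda\in\Gamma_t\}.
\]
There are only countably many sets $D_t$, and $D_{\alpha|1}\subseteq D_{\alpha|2}\subseteq\cdots\subseteq N_\alpha$. These sets and the next lemma are standard tools (cf.\ \cite{KKL}, \cite{GKL}).

\begin{lem}\label{lem:Gbase}
Let $\alpha\in\N^\N$. If $S_k\subseteq\Gamma_{\alpha|k}$ is finite for each $k$, then $\bigcup_kS_k$ is equicontinuous. Each bounded subset of $E$ is contained in $kD_{\alpha|k}$ for some $k$.
\end{lem}

\begin{proof}
For each $k$ and $\lambda\in S_k$, choose $\beta$ extending $\alpha|k$ with $|\lambda|\leq1$ on $N_\beta$. In any given coordinate, all but finitely many of these sequences agree with $\alpha$. So they have a common upper bound $\gamma$, and all the functionals are bounded by $1$ on $N_\gamma$. If a bounded set were contained in no $kD_{\alpha|k}$, it would contain points $x_k$ with $|\lambda_k(x_k)|>k$ for certain $\lambda_k\in\Gamma_{\alpha|k}$. This contradicts the equicontinuity of $(\lambda_k)$.
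\end{proof}

\begin{lem}\label{lem:SQ}
Let $E$ be a product of spaces in $\cQ$, one of which is not metrizable. Then there are $\lambda_{n,m}\in E'$ and $z_{n,m}\in E$, for $n,m\in\N$, such that $\lim_{m}z_{n,m}=0$ for each $n$, $|\lambda_{n,m}(z_{n,m})|\geq2$, and $(\phi\circ\lambda_{n,m})$ is a strong S-system of class $C^\infty$.
\end{lem}

\begin{proof}
Composing with the projection onto the factor in question, we may assume that $E\in\cQ$ is not metrizable. There is an $\alpha$ for which no $D_{\alpha|n}$ is a $0$-neighbourhood, since otherwise some of the sets $D_t$ would form a countable base. Thus $\Gamma_{\alpha|n}$ is not equicontinuous. As $E$ is quasibarrelled, $\Gamma_{\alpha|n}$ fails to be uniformly bounded on some bounded set $B_n$. Choose $\mu_{n,m}\in\Gamma_{\alpha|n}$ and $x_{n,m}\in B_n$ with $|\mu_{n,m}(x_{n,m})|\geq2nm$, and put
\[
\lambda_{n,m}:=\mu_{n,m}/n,\qquad z_{n,m}:=x_{n,m}/m.
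\]
Only the local finiteness of selections remains to be checked. By Lemma~\ref{lem:Gbase}, the functionals $\mu_{n,m}$ in a selection are dominated by one continuous seminorm $p$. Then $\supp(\phi\circ\lambda_{n,m})\subseteq\{p\geq n\}$, and the assertion follows.
\end{proof}

Call a domain $W\subseteq E$ \emph{tame} if $E$ is a Montel (DF)-space and $W$ is locally closed. The next lemma is the main step.

\begin{lem}\label{lem:MQ}
Let $E$ be a product of spaces in $\cQ$ and $W\subseteq E$ be a domain which is not tame. Then there are $w_0\in W$, sets $R_n\subseteq W^\circ$ and smooth functions $h_n\colon W\to\R$, for $n\in\N$, such that $h_n$ is unbounded on $R_n$ and each neighbourhood of $w_0$ contains some $R_n$. In particular, the functions $\phi\circ(h_n/m)$ with $n,m\in\N$ form an M-system on $W$.
\end{lem}

\begin{proof}
Suppose first that $E$ has infinitely many non-zero factors. Pick $w_0\in W^\circ$ and non-zero vectors $e_n$ in pairwise different factors. Each neighbourhood of $w_0$ contains almost all of the lines $R_n:=w_0+\R e_n$. We discard those not contained in $W^\circ$ and take linear functionals for the $h_n$. So we may now assume that $E\in\cQ$.

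\emph{Case 1: For each $\alpha$, some smooth function on $E$ is unbounded on some $D_{\alpha|k}$.} Pick $w_0\in W^\circ$. Let $(R_n)$ list the sets $w_0+D_t$ which lie in $W^\circ$ and on which some smooth function $h_n\colon E\to\R$ is unbounded. Each neighbourhood of $w_0$ contains a set $w_0+N_\alpha\subseteq W^\circ$, and hence some $R_n$.

\emph{Case 2: There is an $\alpha$ such that all smooth functions on $E$ are bounded on each $D_{\alpha|k}$.} Then they are bounded on $kD_{\alpha|k}$ as well. By Lemma~\ref{lem:bounding}, the closure $K_k$ of $kD_{\alpha|k}$ in the completion of $E$ is compact. By Lemma~\ref{lem:Gbase}, the increasing union $K:=\bigcup_kK_k$ contains $E$. We extend the elements of $E'$ to the completion and put $q_k(\lambda):=\sup_{K_k}|\lambda|$.

\emph{Step 1. Each seminormed space $(E',q_k)$ is separable} (cf.\ \cite{CO}). Otherwise, there are $\ve>0$ and an uncountable set $L\subseteq E'$ whose elements have mutual $q_k$-distance at least $\ve$. For $\lambda\in L$, choose $\beta_\lambda$ with $|\lambda|\leq1$ on $N_{\beta_\lambda}$. We find recursively $\gamma\in\N^\N$ such that, for each $j$, the sequence $\beta_\lambda$ extends $\gamma|j$ for uncountably many $\lambda$. So there are distinct $\mu_j\in L\cap\Gamma_{\gamma|j}$. They form an equicontinuous set by Lemma~\ref{lem:Gbase}, which is totally bounded for $q_k$ by the Arzel\`a--Ascoli Theorem. This is a contradiction.

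Fix a sequence $(\lambda_j)$ in $E'$ which is dense for every $q_k$. It separates the points of $K$. In particular, each $K_k$ is metrizable.

\emph{Step 2. $E$ is a Montel (DF)-space.} For $z\in K$ and $x\in E\setminus\{z\}$, put
\[
f_z(x):=\sum_{l\in\N}\ \prod_{j\leq l}\big(1-\phi(l\,\lambda_j(x-z))\big).
\]
Since $\lambda_j(x-z)\neq0$ for some $j$, only finitely many summands are non-zero near $x$. Thus $f_z$ is smooth on $E\setminus\{z\}$. Each summand is non-negative and equals $1$ near $z$, so $f_z(x)\to\infty$ as $x\to z$. If there were a point $z\in K_k\setminus E$, then $f_z$ would be smooth on $E$ and unbounded on $kD_{\alpha|k}$, which is excluded. Hence $K_k\subseteq E$. By Lemma~\ref{lem:Gbase}, the compact sets $K_k$ form a fundamental sequence of bounded sets in the quasibarrelled space $E$. This proves the claim.

\emph{Step 3.} As $W$ is not tame, it is not locally closed. So some $w_0\in W$ lies in the closure of $\overline W\setminus W$. Choose an open set $O\ni w_0$ in $E$, a convex set $C$ with $O\cap W\subseteq C\subseteq W$, and a point $w\in O\cap W^\circ\subseteq C^\circ$. The set $Z:=O\cap(\overline W\setminus W)$ is contained in $\overline C$, and $w_0\in\overline Z$. It is separable, since $E$ is a countable union of compact metrizable sets. Let $(z_n)$ be a dense sequence in $Z$ in which each term occurs infinitely often. Put
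\[
R_n:=\{z_n+\tau(w-z_n)\colon0<\tau\leq1/n\}\subseteq C^\circ\subseteq W^\circ,\qquad h_n:=f_{z_n}|_W.
\]
Then $h_n$ is smooth and unbounded on $R_n$. An open neighbourhood of $w_0$ in $E$ contains a term $z$ of the sequence, and hence contains $R_n$ for all large $n$ with $z_n=z$.
\end{proof}

If both lemmas apply to the same space, we add the two fans, in the spirit of \cite[Proposition 3.1]{Ga}.

\begin{lem}\label{lem:both}
Let $E$ be as in Lemma~\ref{lem:SQ} and $W\subseteq E$ be a domain which is not tame. Then there are smooth functions $b_l\colon W\to[0,1]$ and points $y_l\in W$ with $b_l(y_l)=1$, for $l\in\N$, such that $(y_l)$ has a cluster point $w_0\in W$ and each compact subset of $W$ meets $\supp b_l$ for only finitely many $l$.
\end{lem}

\begin{proof}
We use the data from Lemmas \ref{lem:SQ} and \ref{lem:MQ}. For $n,m\in\N$, pick $u_{n,m}\in R_n$ with $|h_n(u_{n,m})|>2m$. Choose $k=k(n,m)\geq m$ so large that both points $u_{n,m}\pm z_{n,k}$ lie in the open set $W^\circ\cap\{|h_n|>2m\}$. At one of them, say $y_{n,m}$, we have $|\lambda_{n,k}|\geq2$. Then
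\[
b_{n,m}(y):=\phi(h_n(y)/m)\,\phi(\lambda_{n,k(n,m)}(y))
\]
satisfies $b_{n,m}(y_{n,m})=1$. Because of the second factor, a compact set meets supports from only finitely many rows. Because of the first, it meets only finitely many supports in each row.

Given a balanced $0$-neighbourhood $N$, there is an $n$ with $R_n\subseteq w_0+N$. Then $y_{n,m}\in w_0+N+N$ for all large $m$. It remains to enumerate $\N\times\N$.
\end{proof}

\begin{proof}[Proof of Theorem C]
\emph{Sufficiency.} Case (a) is part of \cite[Theorem A]{AS}, and (b) follows from our Theorem~A. A Montel (DF)-space is the strong dual of a Fr\'echet--Montel space, hence a hemicompact $k$-space by the Banach--Dieudonn\'e Theorem. Finite products of hemicompact $k$-spaces are $k$-spaces, and so are their locally closed subsets. In case (c), therefore, $U\times V\times E_1\times E_2$ is a $k$-space and \cite[Theorem A]{AS} applies.

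\emph{Necessity.} Let $\Phi$ be surjective, and suppose that (b) fails.

Assume first that $E_2$ has a non-metrizable factor. By Lemmas \ref{lem:SQ} and \ref{lem:MQ} and Proposition~\ref{prop:fail}\,(b), $U$ is tame. Suppose that $V$ is not tame, and take $b_l$, $y_l$ and $w_0$ from Lemma~\ref{lem:both}. We may assume that $0\in U^\circ$. Choose $e\in E_1$ and $\ell\in E_1'$ with $\ell(e)=1$. By Lemma~\ref{lem:sum},
\[
g(x):=\sum_l\psi(2^l\ell(x))\,b_l
\]
defines a $C^r$-map $U\to C^s(V,\R)$. But $g(0)=0$ and $g^\wedge(2^{-l}e,y_l)=1$ for large $l$, so $g^\wedge$ is discontinuous at $(0,w_0)$. This contradiction shows that $V$ is tame, and (c) holds.

Now assume that all factors of $E_2$ are metrizable, so that $E_1$ has a non-metrizable factor. By Lemmas \ref{lem:SQ} and \ref{lem:MQ} and Proposition~\ref{prop:fail}\,(a), $V$ is tame. In particular, $E_2$ has an increasing fundamental sequence $(K_n)$ of compact sets. Moreover, $E_2$ is $\kappa$-Fr\'echet--Urysohn by Lemma~\ref{lem:classes}. If no $K_n$ were a $0$-neighbourhood, Lemma~\ref{lem:GOR} applied to the sets $E_2\setminus K_n$ would give a null sequence contained in no $K_n$, which is impossible. Hence $\dim E_2<\infty$, and the locally closed set $V$ is locally compact. So (a) holds.
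\end{proof}

A completely regular space $X$ is \emph{Ascoli} if all compact subsets of $C(X,\R)$ are equicontinuous. Every $k$-space is Ascoli.

\begin{cor}\label{cor:ascoli}
A space $E\in\cQ$, in particular an (LM)-space, is Ascoli if and only if it is metrizable or a Montel (DF)-space.
\end{cor}

\begin{proof}
In these two cases $E$ is a $k$-space. Otherwise, Lemma~\ref{lem:both} with $W=E$ gives a null sequence $(b_l)$ in $C(E,\R)$ which is not equicontinuous at $w_0$.
\end{proof}

\section{Dependence on the order of differentiability}

In this section we assume the Continuum Hypothesis. We refine a topology in $\omega_1$ steps while keeping prescribed sequences convergent. This is a standard way of producing Fr\'echet--Urysohn groups with badly behaved products (cf.\ \cite{Sh}).

Let $E$ be the vector space of finitely supported sequences $z=(z(n))_{n\in\N}$ in the Euclidean plane $\R^2$. Put $\rho_n:=2^{n^2}$ and $p(z):=\max_n\norm{z(n)}/n$. For an arbitrary sequence $\theta$ in $\R^2$, let
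\[
p_\theta(z):=\max_n|\langle z(n),\theta(n)\rangle|,\qquad T(\theta):=\{n\colon\theta(n)\neq0\}.
\]

\begin{lem}\label{lem:CH}
There are sequences $\theta_\xi$ in $\R^2$, for $\xi<\omega_1$, with $\norm{\theta_\xi(n)}\in\{0,\rho_n\}$ for all $n$, such that:
\begin{compactenum}
\item each infinite subset of $\N$ has infinite intersection with some $T(\theta_\xi)$;
\item each finite union of sets $T(\theta_\xi)$ has infinite complement;
\item $E$ is Fr\'echet--Urysohn in the topology defined by $p$ and all $p_{\theta_\xi}$.
\end{compactenum}
\end{lem}

\begin{proof}
Let $(A_\xi,S_\xi)_{\xi<\omega_1}$ list all pairs consisting of a countable subset of $E$ and an infinite subset of $\N$. We construct $\theta_\xi$ recursively, together with a sequence $v_\xi$ in $\R^2$ which vanishes outside $T(\theta_\xi)$. At each stage we maintain (b) and
\begin{equation}\label{eq:compat}
\lim_{n\to\infty}\langle v_\eta(n),\theta_\zeta(n)\rangle=0\qquad\text{for all indices $\eta,\zeta$ treated so far.}
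\end{equation}

At stage $\xi$, enumerate the earlier pairs as $(v^j,\theta^j)_{j\in\N}$, adding zero pairs if necessary. Put $A:=A_\xi$ if $0$ lies in the closure of $A_\xi$ for the topology defined by $p$ and the $p_{\theta^j}$. Otherwise put $A:=\{0\}$. Starting from $m_0':=0$, make the following choices for $k=1,2,\ldots$
\begin{compactitem}
\item Choose $m_k>m_{k-1}'$ outside $T(\theta^1)\cup\cdots\cup T(\theta^k)$, so large that $|\langle v^i(n),\theta^j(n)\rangle|\leq1/k$ for all $i,j\leq k$ and $n\geq m_k$.
\item Choose $a_k\in A$ with $p(a_k)\leq1/(k\,m_k\rho_{m_k})$ and $p_{\theta^j}(a_k)\leq1/k$ for $j\leq k$.
\item Choose $m_k'>m_k$ such that $a_k(n)=0$ for $n>m_k'$ and $I_k:=\{m_k+1,\ldots,m_k'\}$ meets $S_\xi$.
\end{compactitem}
For $n\in I_k$, put $v_\xi(n):=a_k(n)$. If $\theta^j(n)\neq0$ for some $j\leq k$, let $\theta_\xi(n):=\theta^j(n)$ for the least such $j$. If not, let $\theta_\xi(n)$ be a vector of length $\rho_n$ orthogonal to $a_k(n)$; in this case $v^i(n)=0$ for all $i\leq k$. Outside $\bigcup_kI_k$, let $v_\xi$ and $\theta_\xi$ vanish.

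For $n\in I_k$ and $i\leq k$, each of
\[
\langle v^i(n),\theta_\xi(n)\rangle,\qquad\langle v_\xi(n),\theta^i(n)\rangle,\qquad\langle v_\xi(n),\theta_\xi(n)\rangle
\]
has modulus at most $1/k$. So \eqref{eq:compat} is preserved. Condition (b) is preserved because $m_k$ lies in none of $T(\theta_\xi),T(\theta^1),\ldots,T(\theta^k)$. Finally, $T(\theta_\xi)=\bigcup_kI_k$ meets $S_\xi$ in an infinite set. This completes the recursion and proves (a) and (b).

The sequence $(a_k)$ chosen at stage $\xi$ tends to $0$ in the final topology. Indeed, $p(a_k)\to0$, and $\rho_n\norm{a_k(n)}\leq1/k$ for $n\leq m_k$. Hence \eqref{eq:compat} yields, for every $\zeta<\omega_1$,
\[
p_{\theta_\zeta}(a_k)\leq\max\Big\{\frac1k,\ \max_{n\in I_k}|\langle v_\xi(n),\theta_\zeta(n)\rangle|\Big\}\longrightarrow0.
\]
Now let $B\subseteq E$ with $0\in\overline B$. Since $E$ is a countable union of finite-dimensional subspaces, $B$ has a countable dense subset, which equals some $A_\xi$. Then $0$ lies in the closure of $A_\xi$ also for the coarser topology used at stage $\xi$. So the null sequence chosen at that stage lies in $B$. This proves (c).
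\end{proof}

\begin{proof}[Proof of Theorem D]
Give $E$ the topology of Lemma~\ref{lem:CH}. For $s=0$, Theorem~A\,(b) applies. For $s\geq1$, it suffices to find a smooth curve $g\colon\R\to C^\infty(E,\R)$ such that $g^\wedge$ is not $C^{0,1}$.

Choose a smooth function $\chi\colon\R^2\to\R$ supported in $[\frac12,2]\times[-1,1]$ with $\partial_2\chi(1,0)=1$. Define
\[
L_n\colon E\to\R^2,\quad L_nz:=(z(n)_1,\rho_nz(n)_2),\qquad b_n:=\rho_n^{-1}\,\chi\circ L_n.
\]

\emph{Claim: Let $K\subseteq E$ be compact. For all but finitely many $n$ with $K\cap\supp b_n\neq\emptyset$, we have $\sup_{z\in K}\norm{L_nz}\leq n^2$.}

Otherwise, by Lemma~\ref{lem:CH}\,(a), infinitely many exceptional $n$ lie in $T(\theta)$ for one $\theta=\theta_\xi$. Let $C$ be a bound for $p$ and $p_\theta$ on $K$. For such an $n$, take $y\in K\cap\supp b_n$ and any $z\in K$. Write $y(n)=(y_1,y_2)$ and $z(n)=(z_1,z_2)$. Then $y_1\geq\frac12$, $\rho_n|y_2|\leq1$, $\norm{y(n)}\leq3$ and $\norm{z(n)}\leq Cn$. Computing the determinant in an orthonormal basis containing $\theta(n)/\rho_n$, we get
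\[
\rho_n|y_1z_2-y_2z_1|\leq|\langle y(n),\theta(n)\rangle|\,\norm{z(n)}+\norm{y(n)}\,|\langle z(n),\theta(n)\rangle|\leq C^2n+3C.
\]
Hence $\rho_n|z_2|\leq2(C^2n+3C+Cn)$. So $\sup_K\norm{L_n}\leq C'n$ with $C'$ independent of $n$. For large $n$ this contradicts the fact that $n$ is exceptional, and the claim follows.

By the claim, $\sup_{K\times K^j}|d^{(j)}b_n|=O(n^{2j}/\rho_n)$ for each compact $K$ and each $j\in\N_0$. Thus $2^{in}b_n\to0$ in $C^\infty(E,\R)$ for every $i\in\N$. Put
\[
g(t):=\sum_n\psi(2^nt)\,b_n.
\]
On $\R\setminus\{0\}$, the sum is locally finite with disjoint supports. So $g$ is smooth there, and $g^{(i)}(t)/t\to0$ as $t\to0$ for each $i\in\N_0$. Since $g(0)=0$, induction shows that $g$ is smooth on $\R$, with all derivatives vanishing at $0$.

Let $e_n,e_n'\in E$ be supported at $n$, with values $(1,0)$ and $(0,1)$ there. By Lemma~\ref{lem:CH}\,(b), each $0$-neighbourhood contains both $e_n$ and $e_n'$ for infinitely many $n$. But
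\[
d^{(0,1)}g^\wedge(2^{-n},e_n,e_n')=db_n(e_n,e_n')=1,\qquad d^{(0,1)}g^\wedge(0,0,0)=0.
\]
So $d^{(0,1)}g^\wedge$ is discontinuous.
\end{proof}

In this example, $U\times V\times E_1\cong\R^2\times E$ is a $k$-space, being the product of a locally compact space and a $k$-space. This justifies the comment preceding Theorem~D.

\end{document}
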